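\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\ep}{\epsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Modular Localization and Entangling Surfaces]
{Modular Localization and Entangling Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

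\begin{abstract}
Jensen, Sorce and Speranza conjectured that, for an arbitrary region, the
flux of the stress-energy tensor along a vector field which is a boost at
the edge is the modular Hamiltonian of some state. We show that this is
false in every spacetime dimension $d\ge4$. For the Klein-Gordon field on a
globally hyperbolic spacetime, if the edge is not totally umbilic, then no
choice of Cauchy surface, vector field and lower order terms gives even a
group of automorphisms of the local von Neumann algebra. The bound on the
dimension is sharp. Following Brunetti, Guido and Longo we define a standard
subspace from the flow itself, and prove that it yields a normal state of
the massive field for every smooth bounded time-zero region of Minkowski
spacetime with $d\le3$, and for the ball with $d=4$.
\end{abstract}
\maketitle

\section{Introduction}

The modular group of a local algebra is determined by the algebra and a
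state, with no reference to geometry. In the classical examples it is
nevertheless geometric: it consists of boosts for a wedge \cite{BW}, of
conformal maps for the massless field in a double cone \cite{HL}, and of
Killing time translations outside a black hole \cite{KW}. Each example rests
on a symmetry, and Sorce has shown that a geometric modular flow must be a
conformal symmetry of the background \cite{So}. For a region of arbitrary
shape one has to ask for less.

A weaker requirement was put forward by Jensen, Sorce and Speranza
\cite{JSS}, as the basis for their construction of type II algebras and of a
generalized entropy for subregions in gravity. It involves three objects:
\begin{enumerate}
\item A Cauchy surface $B$ of the region, with unit normal $\nu$.
\item A vector field $\xi$, future directed on $B$, which vanishes at the
edge $\partial B$ and is there a boost with constant surface gravity.
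\item The flux $H=\int_B T(\xi,\nu)$ of the stress-energy tensor.
\end{enumerate}
Their \emph{geometric modular flow conjecture} says that $H$ generates the
modular group of some state on the algebra of the region. The action of this
group would be geometric only at the initial instant.

The conjecture is supported by the symmetric examples and by two-dimensional
conformal theories \cite{CCCM}. On the other side, Helfer found that for a
generic vector field the flux does not generate a unitary group \cite{He},
see also \cite{TV}. This is an effect in the interior of $B$, and it depends
on the choices made in 1 and 2. The construction in \cite{JSS} needs only one
good choice for each region. As far as we know, it has remained open whether
such a choice always exists. We answer this question.

We start from the idea of Brunetti, Guido and Longo \cite{BGL}. Instead of
computing modular objects from a given local subspace, they prescribe a group
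$\Delta^{is}$ and a conjugation $J$, and define the subspace as
\begin{equation}\label{BGL}
\calK=\ker(1-J\Delta^{1/2}).
\end{equation}
In their work these data come from a representation of the Poincar\'e group.
We take them from the flow of $H$, which is not a symmetry. For a linear
field, (\ref{BGL}) then gives a state with the required modular group, in an
auxiliary representation. The problem is to decide whether this state is
normal in the physical representation.

The answer comes from counting modes near the edge. At distance $\ep$ from
$\partial B$ the region looks like a wedge and the flow like a boost, up to
errors of order $\ep$ due to the curvature of the edge. There are about
$\ep^{2-d}$ modes at this scale. The Hilbert-Schmidt norm governing normality
thus receives a contribution whose square is of order $\ep^{4-d}$.

For $d\le3$ these contributions can be summed over the scales. We prove the
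conjecture for the massive field in any smooth bounded region of the
time-zero plane, with $\xi$ normal to that plane (Theorem \ref{normal}). For
$d\ge4$ they cannot be summed unless the leading error vanishes. We compute
this error and find that its vanishing forces both null congruences leaving
the edge to be free of shear there (Theorem \ref{main}). This holds on every
globally hyperbolic spacetime and for all choices in 1 and 2, and it excludes
weights as well as states. For the massive field in four-dimensional
Minkowski spacetime the two results meet: a bounded time-zero region with
connected smooth boundary admits a modular flow of this kind if and only if it
is a ball.

Some tools have close precedents. The state given by (\ref{BGL}) is the one in
Kay's purification of KMS states \cite{K}. We describe it by Euclidean
boundary value problems, as Sanders and G\'erard did for Killing horizons
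\cite{Sa,G2}, though our Euclidean metric is not smooth at the edge. The
Hilbert-Schmidt estimate is of the kind known for Bergman spaces \cite{Lu}.
Scaling at the edge, to leading order, goes back to Fredenhagen \cite{F}.

\section{Basic Preliminaries}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $d=n+1\ge2$,
with the Klein-Gordon equation $(-\Box+m^2+\zeta R)u=0$. Let $\Sigma$ be a
smooth spacelike Cauchy surface with future unit normal $\nu$, and
$B\subset\Sigma$ the interior of a compact $n$-dimensional submanifold with
smooth non-empty boundary. The Cauchy data
$F=(\phi,\psi)=(u,\partial_\nu u)$ supported in $B$ form the symplectic space
\[
\calS(B)=C_c^\infty(B,\R)^2,\qquad
\sigma(F,F')=\int_B(\phi\psi'-\psi\phi').
\]
Its Weyl algebra is generated by unitaries with
$W(F)W(F')=e^{-i\sigma(F,F')/2}W(F+F')$. A quasi-free state has the form
$\omega(W(F))=e^{-\mu(F)/2}$, where $\mu(F)=\mu(F,F)$ is the covariance. We
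extend $\mu$, $\sigma$ and the positive form $\lambda=\mu+\frac i2\sigma$
sesquilinearly to $\calS(B)_\C$.

We fix a quasi-free Hadamard state $\omega$, and denote by $\calR(B)$ the von
Neumann algebra generated by the Weyl algebra of $\calS(B)$ in the GNS
representation of the restriction of $\omega$. On Minkowski spacetime
$\omega$ will be the vacuum.

Writing $\xi=N\nu+\beta$ on $B$, we consider Hamiltonians
\begin{equation}\label{H}
H=\int_B\Big(\frac N2\big(\psi^2+|\nabla\phi|^2\big)
+\psi\,\beta\cdot\nabla\phi+a\phi^2+b\,\phi\psi\Big)
\end{equation}
whose coefficients are smooth on $\overline B$ and satisfy:
\begin{itemize}
\item[{\bf (a)}] {\bf Lapse.} $N>0$ on $B$. On $\partial B$ we have $N=0$ and
$\kappa:=|\nabla N|>0$.
\item[{\bf (b)}] {\bf Shift.} $\beta$ and its first derivatives vanish on
$\partial B$.
\item[{\bf (c)}] {\bf Lower order terms.} $b=0$ on $\partial B$.
\end{itemize}
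Properties {\bf (a)} and {\bf (b)} hold if $\xi$ is a boost at the edge, and
$\kappa$ is its surface gravity. The flux of the stress-energy tensor has the
form (\ref{H}) for every $\zeta$. In that case $b$ is a combination of $N$
and $\dv\beta$, so {\bf (c)} holds. For minimal coupling, $a=m^2N/2$ and
$b=0$.

With $L=\beta\cdot\nabla+b$, Hamilton's equations are
\begin{equation}\label{Ham}
\dot\phi=N\psi+L\phi,\qquad
\dot\psi=\dv(N\nabla\phi)-2a\phi-L^*\psi .
\end{equation}
They are strictly hyperbolic on $B$, with propagation speed at most
$N+|\beta|\le C\dist(\cdot,\partial B)$. Supports therefore never reach the
edge, and we obtain a one-parameter group $T_t$ of symplectic maps of
$\calS(B)$. Put $\alpha_t(W(F))=W(T_tF)$. We call $H$ \emph{modular} if, up to
a non-zero rescaling of $t$, the group $\alpha$ is the restriction of the
modular group of a faithful normal semifinite weight on $\calR(B)$.

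We recall two results of Araki and Yamagami. Two quasi-free states have
quasi-equivalent GNS representations if and only if their covariances are
equivalent norms and the positive operators representing $\lambda$ and
$\lambda'$ on the completion have square roots that differ by a
Hilbert-Schmidt operator \cite{AY1}. Moreover
$\||X|-|X'|\|_2\le\sqrt2\,\|X-X'\|_2$ for bounded operators \cite{AY2}.

\begin{Lemma}\label{crit}
Let $\omega,\omega'$ be quasi-free states and $\calX$ the completion of
$\calS(B)_\C$ with respect to $\mu$.
\begin{itemize}
\item[$(i)$] If they are quasi-equivalent, then $\mu'-\mu$ is a
Hilbert-Schmidt form on $\calX$.
\item[$(ii)$] Suppose that $\sigma$ is non-degenerate on $\calX$. Let $X,X'$
be linear maps from $\calS(B)_\C$ into one Hilbert space, with
$\|XF\|^2=\lambda(F,F)$ and $\|X'F\|^2=\lambda'(F,F)$. If $X'-X$ is
Hilbert-Schmidt on $\calX$, then the states are quasi-equivalent.
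\end{itemize}
\end{Lemma}

\begin{proof}
We have $\mu'-\mu=\lambda'-\lambda$, and $(i)$ follows. In $(ii)$, $X$ is
bounded, so $\mu'$ is represented on $\calX$ by a compact perturbation of the
identity. It has no kernel, because
$|\sigma(F,G)|^2\le4\mu'(F)\mu'(G)$ and $\sigma$ is non-degenerate. Hence
$\mu'$ is equivalent to $\mu$. The square roots in question are $|X|$ and
$|X'|$, and the inequality above applies.
\end{proof}

\section{The standard subspace of a lapse function}\label{sec:std}

In this section and the next, $M$ is Minkowski spacetime, $\Sigma=\R^n$ is
the time-zero plane and $m>0$. We take $\beta=0$, $b=0$ and assume
$w:=2a\ge m^2N$.

On $\frh=L^2(B,N^{-1}dx)$ let $A\ge0$ be the self-adjoint operator defined by
closing the form
\[
\|A\phi\|_\frh^2=\int_B\big(N|\nabla\phi|^2+w|\phi|^2\big)\,dx,
\qquad\phi\in C_c^\infty(B).
\]
It is injective and commutes with complex conjugation. Equations (\ref{Ham})
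read $\dot\phi=N\psi$, $\ddot\phi=-A^2\phi$. For $\psi\in C_c^\infty(B)$ we
have
$|\langle N\psi,f\rangle_\frh|=|\int\bar\psi f|\le C_\psi\|Af\|_\frh$, hence
$N\psi$ lies in the domain of $A^{-1}$.

On $\frh\oplus\frh$ we now prescribe
\[
\Delta=e^{-2\pi A}\oplus e^{2\pi A},\qquad
J(\eta_1,\eta_2)=(\bar\eta_2,\bar\eta_1).
\]
Since $J\Delta J=\Delta^{-1}$, formula (\ref{BGL}) defines a standard subspace
with modular data $\Delta$ and $J$ (\cite{BGL}; see \cite{CLL} for the general
theory). Explicitly,
$\calK=\{(\eta,e^{-\pi A}\bar\eta):\eta\in\frh\}$. For $F\in\calS(B)_\C$ set
\begin{equation}\label{iota}
\iota F=(\eta_+,e^{-\pi A}\eta_-),\qquad
\eta_\pm=\big(2(1-e^{-2\pi A})\big)^{-1/2}
\big(A^{1/2}\phi\pm iA^{-1/2}N\psi\big).
\end{equation}

\begin{Prop}\label{KMS}
The form $\lambda_N(F,F')=\langle\iota F,\iota F'\rangle$ defines a
quasi-free state $\omega_N$. It is faithful on the von Neumann algebra of its
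GNS representation, and its modular group there is
$s\mapsto\alpha_{2\pi s}$.
\end{Prop}

\begin{proof}
For real $F$ we have $\eta_-=\bar\eta_+$, so $\iota F\in\calK$. Also
\[
\operatorname{Im}\langle\iota F,\iota F'\rangle
=\operatorname{Im}\langle\eta_+,(1-e^{-2\pi A})\eta_+'\rangle
=\tfrac12\sigma(F,F').
\]
The equations of motion give $\dot\eta_\pm=\mp iA\eta_\pm$, that is
$\iota T_{2\pi s}=\Delta^{is}\iota$. The Fock vacuum is cyclic and separating
for the second quantization algebra of $\calK$, and its modular group is the
second quantization of $\Delta^{is}$ \cite{EO}. The Weyl operators of
$\iota\calS(B)$ generate an invariant subalgebra, which inherits faithfulness
and the KMS condition.
\end{proof}

No condition on $\kappa$ or $d$ has been used so far. Both enter when
$\omega_N$ is compared with the vacuum.

\section{Normality}

The vacuum is given by
$\lambda_0(F,F)=\frac12\|E^{1/2}\phi+iE^{-1/2}\psi\|^2$, where
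$E=(-\nabla^2+m^2)^{1/2}$. Its covariance $\mu_0$ is a squared norm on
$H^{1/2}\oplus H^{-1/2}$.

\begin{Thm}\label{normal}
Let $m>0$ and assume one of the following:
\begin{itemize}
\item[$(i)$] $d\le3$, $B$ is arbitrary, $N$ is any lapse with $\kappa=1$, and
$w=m^2N$.
\item[$(ii)$] $d=4$, $B$ is the unit ball, $N=\frac12(1-|x|^2)$, and
$w=m^2N+1$.
\end{itemize}
Then $\omega_N$ extends to a faithful normal state of $\calR(B)$, with modular
group $s\mapsto\alpha_{2\pi s}$.
\end{Thm}

Case $(i)$ is the flux for minimal coupling. Any constant $\kappa$ is reduced
to $1$ by rescaling $H$. Case $(ii)$ is the flux for conformal coupling.

We first write both two-point functions as Euclidean energies. Let
$\T=\R/2\pi\mathbb Z$. On $\R^d\ni(x,x_d)$ and on $B\times\T\ni(x,\tau)$
consider the forms
\begin{align*}
q_0(v,u)&=\int\big(\nabla\bar v\cdot\nabla u+m^2\bar vu\big)\,dx\,dx_d,\\
q_N(v,u)&=\int\big(N^{-1}\partial_\tau\bar v\,\partial_\tau u
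+N\nabla_x\bar v\cdot\nabla_xu+w\,\bar vu\big)\,dx\,d\tau .
\end{align*}
We write $q(u)=q(u,u)$. A superscript $+$ restricts the integral to $x_d>0$,
respectively to $0<\tau<\pi$. Functions may jump across $B\times\{0\}$, and
derivatives are taken off this set.

Among the functions without jump and with $q_N(u)<\infty$, the space
$C_c^\infty(B\times\T)$ is dense. Indeed, by truncation one may assume $u$
bounded, and logarithmic cutoffs $\chi_k$ at the edge satisfy
$\int N|\nabla\chi_k|^2dx\to0$.

\begin{Lemma}\label{eucl}
There are functions $u_F^0$ on $\R^d$ and $u_F^N$ on $B\times\T$, linear in
$F\in\calS(B)_\C$ and of finite energy, which jump by $\phi$ across
$B\times\{0\}$ and satisfy, for $*=0,N$,
\begin{equation}\label{weak}
q_*(v,u_F^*)=i\int_B\bar v(x,0)\psi(x)\,dx,\qquad
2q_*^+(u_F^*)=\lambda_*(F,F).
\end{equation}
Here $v$ is any function of finite energy without jump. Moreover
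$q_0(u_F^0)=\mu_0(F)$.
\end{Lemma}

\begin{proof}
Set
$u_F^0=\frac12e^{-|x_d|E}(\operatorname{sgn}(x_d)\phi+iE^{-1}\psi)$. This
solves $(\partial_d^2-E^2)u=0$ for $x_d\ne0$, and $u$, $\partial_du$ jump by
$\phi$, $-i\psi$. Its energies in the two half-spaces are
$\frac14\|E^{1/2}\phi\pm iE^{-1/2}\psi\|^2$. This proves the claims for $*=0$.

For $0<\tau<2\pi$ set
\[
u_F^N(\tau)=e^{-\tau A}f_++e^{-(2\pi-\tau)A}f_-,\qquad
f_\pm=\tfrac12(1-e^{-2\pi A})^{-1}(\pm\phi+iA^{-1}N\psi).
\]
We have $Af_\pm\in\frh$. So $f_\pm$ belong to the completion of
$C_c^\infty(B)$ in the norm $\|A\cdot\|_\frh$, which is a space of locally
$H^1$ functions. The function $u_F^N$ solves $(\partial_\tau^2-A^2)u=0$, and
$u$, $\partial_\tau u$ jump by $\phi$, $-iN\psi$. Integration by parts gives
the first identity in (\ref{weak}) for $v\in C_c^\infty(B\times\T)$, hence for
all $v$. Finally
\[
\|\partial_\tau u\|_\frh^2+\|Au\|_\frh^2
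=2\|Ae^{-\tau A}f_+\|_\frh^2+2\|Ae^{-(2\pi-\tau)A}f_-\|_\frh^2 .
\]
The integral of this over $(0,\pi)$ is
$\frac12(\|\eta_+\|^2+\|e^{-\pi A}\eta_-\|^2)$, with $\eta_\pm$ as in
(\ref{iota}).
\end{proof}

Let $\delta(p)$ be the distance of $p\in\R^d$ from $\overline B\times\{0\}$.
Put $\gamma=d$ if $d\le3$, and $\gamma=2$ if $d=4$.

\begin{Lemma}\label{point}
$|\nabla u_F^0(p)|^2\le C\delta(p)^{-d}\mu_0(F)$ and
$|u_F^0(p)|^2\le C\delta(p)^{-\gamma}\mu_0(F)$.
\end{Lemma}

\begin{proof}
Off $\overline B\times\{0\}$, the function $u=u_F^0$ and its derivatives solve
$\nabla^2u=m^2u$. Thus $|u|^2$, $|u|^4$ and $|\nabla u|^2$ are subharmonic
there. Apply the mean value inequality on the ball of radius $\delta(p)$, and
use $q_0(u)=\mu_0(F)$. For $d=4$ use also the Sobolev inequality
$\|u\|_{L^4}^2\le Cq_0(u)$, applied in each half-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
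By Lemma \ref{chart}, a part of $B\times\T$ is identified with a bounded
neighbourhood $U$ of $\overline B\times\{0\}$ in $\R^d$, less the edge. On $U$
the energy density of $q_N$ is
\begin{equation}\label{dens}
\nabla\bar u\cdot(1+\rho_1)\nabla u+m^2(1+\rho_0)|u|^2,\qquad
\int_U\big(|\rho_1|^2\delta^{-d}+|\rho_0|^2\delta^{-\gamma}\big)<\infty .
\end{equation}
Choose a real $\chi\in C_c^\infty(U)$ equal to $1$ near
$\overline B\times\{0\}$. Write $u^0=u_F^0$, $u^N=u_F^N$, and define
\[
YF=\big(\rho_1\nabla u^0,\ \rho_0u^0,\ 1_{\supp\nabla\chi}\,u^0,\
1_{\supp\nabla\chi}\nabla u^0\big),
\]
an $L^2$ function on $U$. Let $\calX$ be the $\mu_0$-completion of
$\calS(B)_\C$. Lemma \ref{point} bounds the norms of the evaluation
functionals $F\mapsto u^0(p)$ and $F\mapsto\nabla u^0(p)$ on $\calX$. Summing
over an orthonormal basis and integrating in $p$, we see from (\ref{dens})
that $Y$ is Hilbert-Schmidt.

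The function $z=u^N-\chi u^0$ on $B\times\T$ has finite energy and no jump.
For $v\in C_c^\infty(B\times\T)$, (\ref{weak}) gives
$q_N(v,u^N)=q_0(\chi v,u^0)$. Therefore
\[
q_N(v,z)=\int_U\nabla\chi\cdot(\bar v\nabla u^0-u^0\nabla\bar v)
-\int_U\big(\nabla\bar v\cdot\rho_1\nabla(\chi u^0)
+m^2\rho_0\,\bar v\chi u^0\big).
\]
The right hand side is bounded by $Cq_N(v)^{1/2}\|YF\|$. By density,
\begin{equation}\label{z}
q_N(z)\le C\|YF\|^2 .
\end{equation}
Next, taking $v=(1-\chi)^2u^0$ in (\ref{weak}) we get
\begin{equation}\label{far}
q_0\big((1-\chi)u^0\big)=\int|\nabla\chi|^2|u^0|^2\le C\|YF\|^2 .
\end{equation}

Write the two energy densities as $|D_0u|^2$ and $|D_Nu|^2$, with first order
operators
\[
D_0u=(mu,\nabla u),\qquad
D_Nu=\big(m(1+\rho_0)^{1/2}u,\ (1+\rho_1)^{1/2}\nabla u\big)\ \text{ on }U.
\]
Let $X_0F$ and $X_NF$ be the restrictions of $\sqrt2D_0u^0$ and
$\sqrt2D_Nu^N$ to the respective upper halves. We view them in one Hilbert
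space, the direct sum of the $L^2$ spaces of $U\cap\{x_d>0\}$ and of its two
complements in these halves. By (\ref{weak}),
$\|X_*F\|^2=\lambda_*(F,F)$. On $U$ we have
\[
D_Nu^N-D_0u^0=D_Nz-D_N\big((1-\chi)u^0\big)+(D_N-D_0)u^0 ,
\]
while outside $U$ we have $u^N=z$ and $u^0=(1-\chi)u^0$. Now (\ref{z}) and
(\ref{far}) give $\|(X_N-X_0)F\|\le C\|YF\|$. So $X_N-X_0$ is Hilbert-Schmidt.

An element of $\calX$ that is symplectically orthogonal to $\calS(B)$ is a
pair of distributions in $H^{1/2}\oplus H^{-1/2}$ supported on $\partial B$.
It vanishes, since $C_c^\infty(\R^n\setminus\partial B)$ is dense in both
$H^{1/2}$ and $H^{-1/2}$. By Lemma \ref{crit} $(ii)$, $\omega_N$ is
quasi-equivalent to the vacuum on $\calS(B)$. Proposition \ref{KMS} completes
the proof.
\end{proof}

\begin{rem}
The vacuum modular group of a massive double cone is not known in closed form,
see \cite{BCM}. By case $(ii)$ and Connes' cocycle theorem, it differs from
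the explicit flow $\alpha_{2\pi s}$ by inner automorphisms.
\end{rem}

\section{The obstruction on general spacetimes}

We return to an arbitrary globally hyperbolic spacetime and a general
Hamiltonian (\ref{H}), and assume $d\ge4$. Let $\II$ be the second fundamental
form of $\partial B$ in $M$. Recall that $\partial B$ is \emph{totally
umbilic} if at each point $\II(Y,Y)$ is $|Y|^2$ times a fixed normal vector,
and \emph{totally geodesic} if $\II=0$. Neither notion depends on $\Sigma$.

We use two known properties of Hadamard states.
\begin{itemize}
\item[{\bf (H1)}] For data supported in a fixed compact set,
$\mu(F)\le C(\|\phi\|_{H^{1/2}}^2+\|\psi\|_{H^{-1/2}}^2)$; see \cite{V,G1}.
\item[{\bf (H2)}] Near the diagonal the two-point function is
\[
\omega_2(X,X')=U_1(X,X')\,w_0(v)+U_2(X,X')\,\ell(v)
+\text{a continuous function};
\]
see \cite{KW,SV}. Here $v$ denotes the components of $\exp_X^{-1}X'$ in a
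time-oriented orthonormal frame, $w_0$ is the massless Minkowski two-point
distribution, and $\ell$ is the corresponding boundary value of
$\log(v\cdot v)$. The functions $U_1,U_2$ are smooth, and
$U_1=1+O(|X-X'|^2)$.
\end{itemize}

Let $y$ vary in a small compact neighbourhood of a point of $\partial B$.
Choose smoothly an orthonormal frame at $y$, with $e_0=\nu$ and with $e_1$ the
inner normal of $\partial B$ in $\Sigma$. Let $(X^0,\mathbf X)$, with
$\mathbf X=(X^1,Y)$, be the associated normal coordinates. We use $\mathbf X$
as coordinates on $\Sigma$. Consider the boost
$\xi_0=\kappa(y)(X^1\partial_0+X^0\partial_1)$. By {\bf (a)} and {\bf (b)} we
have, along $\Sigma$,
\begin{equation}\label{taylor}
\xi-\xi_0=N_2(\mathbf X)\,\partial_0+\beta_2(\mathbf X)+O(|\mathbf X|^3).
\end{equation}
Here the function $N_2$ and the vector field $\beta_2$ on $\R^n$ are
homogeneous quadratic polynomials. Let $h$ be the Hessian of $N_2$, let $b_1$
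be the linear part of $b$ at $y$, and put
\[
L_1=\beta_2\cdot\nabla+b_1,\qquad E_0=(-\nabla^2)^{1/2}.
\]
Finally, let $Z$ be the Fourier multiplier
\[
Z(p)=\frac{h(\hat p,\hat p)-\tr h-4a(y)}{2|p|},\qquad\hat p=p/|p|.
\]

Let $F=(\phi,\psi)$ be smooth real data with compact support in the half-space
$\R^n_+=\{x^1>0\}$. For small $\ep>0$ we define $F_{y,\ep}\in\calS(B)$ by
\[
F_{y,\ep}(\mathbf X)=\big(\ep^{-(n-1)/2}\phi(\mathbf X/\ep),\
\ep^{-(n+1)/2}\psi(\mathbf X/\ep)\big).
\]

\begin{Lemma}\label{expand}
Uniformly in $y$ and $|t|\le1$,
\[
\mu(T_tF_{y,\ep})-\mu(F_{y,\ep})
=\ep t\,\big(Q_y(F)+O(t)\big)+O(\ep^2|\log\ep|),
\]
where
$Q_y(F)=\langle\psi,Z\phi\rangle+\langle E_0\phi,L_1\phi\rangle
-\langle E_0^{-1}\psi,L_1^*\psi\rangle$.
\end{Lemma}

\begin{proof}
Put $X=\ep x$. On compact sets of $x$, the rescaled metric, potential, Cauchy
surface $\Sigma_\ep$ and coefficients of $H$ are smooth in $(\ep,y)$ down to
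$\ep=0$. The metric is Minkowskian up to $O(\ep^2)$, the potential is
$O(\ep^2)$, and $\Sigma_0=\{x^0=0\}$.

Consider first the state. The map
$(x,x')\mapsto(x,\ep^{-1}v(\ep x,\ep x'))$ agrees with $(x,x'-x)$ up to
$O(\ep^2)$ in $C^\infty$. The distribution $w_0$ is homogeneous of degree
$2-d$, and $d\ge4$. So {\bf (H2)} gives
\[
\ep^{d-2}\omega_2(\ep x,\ep x')=w_0(x'-x)+O(\ep^2|\log\ep|)
\]
on bounded sets of test functions. The solution $u$ with given Cauchy data is
represented by the test function obtained by applying the Klein-Gordon
operator to $\theta u$, where $\theta$ is a smooth step function of $x^0$.
This test function depends smoothly on the data and on the coefficients.
Hence, for $G$ in a bounded set of data,
\[
\mu(G_{y,\ep})=\hat\mu_\ep(G)+O(\ep^2|\log\ep|).
\]
Here $\hat\mu_\ep$ is the covariance of the massless Minkowski vacuum for data
on $\Sigma_\ep$. It is smooth in $(\ep,y)$, and
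$\hat\mu_0(G)=\frac12(\langle\phi,E_0\phi\rangle
+\langle\psi,E_0^{-1}\psi\rangle)$ for $G=(\phi,\psi)$.

Next, $T_tF_{y,\ep}=(T_t^\ep F)_{y,\ep}$, where $T^\ep$ is the flow of the
rescaled Hamiltonian. For $|t|\le1$ and small $\ep$, the data $T_t^\ep F$ are
supported in a fixed compact subset of $\R^n_+$ and are smooth in
$(t,\ep,y)$. The smooth function
\[
f(t,\ep)=\hat\mu_\ep(T_t^\ep F)-\hat\mu_\ep(F)
\]
vanishes for $t=0$. It also vanishes for $\ep=0$, because $T^0$ is the flow of
the boost; here {\bf (c)} is used. Thus
$f=\ep t\,(\partial_t\partial_\ep f(0,0)+O(t)+O(\ep))$.

It remains to compute the mixed derivative. Equations (\ref{Ham}) are linear
in $(N,\beta,a,b)$. By (\ref{taylor}), the generator of $T^\ep$ is therefore
$\Gamma_\ep+\ep\Gamma'+O(\ep^2)$. Here $\Gamma_\ep$ is the action of the
Minkowski boost $\xi_0$ on Cauchy data on $\Sigma_\ep$, and
\[
\Gamma'F=\big(N_2\psi+L_1\phi,\
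\dv(N_2\nabla\phi)-2a(y)\phi-L_1^*\psi\big).
\]
The vacuum is Lorentz invariant, so $\hat\mu_\ep(F,\Gamma_\ep F)=0$ for every
$\ep$. Hence $\partial_t\partial_\ep f(0,0)=2\hat\mu_0(F,\Gamma'F)$.

In momentum space $N_2=-\frac12h_{jk}\partial_{p_j}\partial_{p_k}$. In the
operator $N_2E_0+E_0^{-1}\dv N_2\nabla$ the terms which differentiate
$\hat\phi$ cancel. What remains is
\[
-\tfrac12h_{jk}\,\partial_{p_j}\partial_{p_k}|p|
=\frac{h(\hat p,\hat p)-\tr h}{2|p|}.
\]
So $2\hat\mu_0(F,\Gamma'F)=Q_y(F)$.
\end{proof}

\begin{Lemma}\label{umb}
Suppose that $Q_y(\phi,\partial_1\vartheta)=0$ for all real
$\phi,\vartheta\in C_c^\infty(\R^n_+)$. Then $\partial B$ is umbilic at $y$.
If moreover $a(y)=0$ and $b_1=0$, then $\II$ vanishes at $y$.
\end{Lemma}

\begin{proof}
The part of $Q_y$ which is odd in $\vartheta$ gives
$\langle\partial_1\vartheta,Z\phi\rangle=0$. So the convolution kernel of
$\partial_1Z$ vanishes near the origin. Being homogeneous, it is zero. Hence
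$Z=0$, which means
\begin{equation}\label{cond1}
h=k\cdot1,\qquad 4a(y)=-(n-1)k
\end{equation}
for some $k\in\R$.

Taking $\vartheta=0$ and polarizing, we see that the pseudodifferential
operator $E_0L_1+L_1^*E_0$ vanishes as a form on $C_c^\infty(\R^n_+)$. Its
principal symbol is
\begin{equation}\label{cond2}
|p|\,\big(\hat p^j\hat p^l\partial_j\beta_{2,l}-\dv\beta_2+2b_1\big),
\end{equation}
and it must vanish on $\R^n_+$. The symmetrized derivative of $\beta_2$ is
then a multiple of the identity, so $\beta_2$ is a conformal Killing field. As
it is homogeneous quadratic and $n\ge3$, there is $c\in\R^n$ with
\[
\beta_2=2(c\cdot\mathbf X)\mathbf X-|\mathbf X|^2c .
\]

In our coordinates $\partial B$ is given by
$X^j=\frac12\II^j(Y,Y)+O(|Y|^3)$, $j=0,1$. Since $\xi$ vanishes on
$\partial B$, (\ref{taylor}) yields
\[
\tfrac12\kappa\,\II^1(Y,Y)=-N_2(0,Y)=-\tfrac12k|Y|^2,\qquad
\tfrac12\kappa\,\II^0(Y,Y)=-\beta_2^1(0,Y)=c^1|Y|^2 .
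\]
This is umbilicity. If $a(y)=0$, then $k=0$ by (\ref{cond1}). If $b_1=0$, the
vanishing of (\ref{cond2}) gives $\frac1n\dv\beta_2=\dv\beta_2$, whence $c=0$.
\end{proof}

\begin{Thm}\label{main}
Let $d\ge4$, and suppose that $\partial B$ is not totally umbilic. Let $H$ be
any Hamiltonian satisfying {\bf (a)}, {\bf (b)}, {\bf (c)}. Then, for all
sufficiently small $t\ne0$, $\alpha_t$ does not extend to an automorphism of
$\calR(B)$. In particular $H$ is not modular.

For the minimally coupled flux, the same holds whenever $\partial B$ is not
totally geodesic.
\end{Thm}

\begin{proof}
In either case Lemma \ref{umb} provides a point $y_0$ and data
$F=(\phi,\partial_1\vartheta)$ with $Q_{y_0}(F)\ne0$. The function
$y\mapsto Q_y(F)$ is continuous. Put $\Theta_t=\mu(T_t\cdot,T_t\cdot)-\mu$. By
Lemma \ref{expand} there are $c_0,t_0>0$ with the following property. For each
fixed $t$ with $0<|t|<t_0$,
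\begin{equation}\label{low}
|\Theta_t(F_{y,\ep},F_{y,\ep})|\ge c_0|t|\,\ep
\end{equation}
for all $y$ in a fixed neighbourhood of $y_0$ and all small $\ep$.

Suppose that $\alpha_t$ extends for such a $t$. Then $\omega\circ\alpha_t$ and
$\omega$ are quasi-equivalent on $\calS(B)$. By Lemma \ref{crit} $(i)$ and
{\bf (H1)}, $\Theta_t$ is represented by a Hilbert-Schmidt operator on the
closure of $\calS(B)$ in $H^{1/2}\oplus H^{-1/2}$. We take the Sobolev spaces
on a closed manifold containing a neighbourhood of $\overline B$, and extend
this operator by zero on the orthogonal complement.

For small $\ep$ choose at least $c_1\ep^{1-n}$ points $y_j$ near $y_0$, so
spaced that the rescaled copies of $\supp\phi\cup\supp\vartheta$ at these
points are disjoint. For a real sequence $s=(s_j)$ put
$P_\ep s=\sum_js_jF_{y_j,\ep}$. By disjointness and scaling,
\[
\|P_\ep s\|_{H^1\oplus L^2}^2\le C\ep^{-1}|s|^2,\qquad
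\|P_\ep s\|_{L^2\oplus H^{-1}}^2\le C\ep\,|s|^2 .
\]
For the $H^{-1}$ bound, integrate by parts in each chart: the second component
of $F_{y,\ep}$ is the $X^1$-derivative of
$\ep^{-(n-1)/2}\vartheta(\mathbf X/\ep)$.

By interpolation, the maps $P_\ep:\ell^2\to H^{1/2}\oplus H^{-1/2}$ are
uniformly bounded. By the second estimate, $P_\ep^*G\to0$ for smooth $G$, and
hence for every $G$. Since $\Theta_t$ is Hilbert-Schmidt, dominated
convergence gives $\|P_\ep^*\Theta_tP_\ep\|_2\to0$ as $\ep\to0$. But the
diagonal entries alone give, by (\ref{low}),
\[
\|P_\ep^*\Theta_tP_\ep\|_2^2\ge c_1\ep^{1-n}\,c_0^2t^2\ep^2
=c_1c_0^2t^2\,\ep^{4-d}.
\]
This does not tend to zero when $d\ge4$, a contradiction.
\end{proof}

\begin{Cor}
Consider the field of mass $m>0$ on four-dimensional Minkowski spacetime. Let
$B_0$ be a bounded region of the time-zero plane with smooth connected
boundary. The following are equivalent:
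\begin{itemize}
\item[$(i)$] Some Hamiltonian satisfying {\bf (a)}, {\bf (b)}, {\bf (c)}, on
some Cauchy surface with edge $\partial B_0$, is modular.
\item[$(ii)$] Some such Hamiltonian generates the modular group of a faithful
normal state.
\item[$(iii)$] $B_0$ is a ball.
\end{itemize}
\end{Cor}

\begin{proof}
$(ii)\Rightarrow(i)$ is trivial. A closed connected umbilic surface in $\R^3$
is a round sphere, so $(i)\Rightarrow(iii)$ follows from Theorem \ref{main}.
$(iii)\Rightarrow(ii)$ follows from Theorem \ref{normal} $(ii)$ after a change
of scale.
\end{proof}

Thus any ellipsoid other than a ball is a counterexample to the conjecture.
Minkowski spacetime has no compact totally geodesic spacelike submanifold of
positive dimension. So for minimal coupling and $d\ge4$, every bounded region
with smooth edge is a counterexample.

\begin{rem}
$(1)$ The proof uses only data supported inside $B$, so it is insensitive to
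terms of $H$ concentrated on the edge. Adding fields that do not interact with
the scalar field does not help either. A product flow that extends to the
tensor product of the von Neumann algebras restricts to automorphisms of
$\calR(B)$.

$(2)$ We have not determined all modular Hamiltonians. The general totally
umbilic edge in $d\ge4$, edges not contained in a hyperplane in $d=3$, and
interacting fields are not treated here.
\end{rem}

\appendix
\section{Euclidean charts around the region}

We construct the identification used in the proof of Theorem \ref{normal}.
The functions $\delta$ and the exponent $\gamma$ are as in Lemma \ref{point}.
We write $g_N=N^2d\tau^2+dx^2$ and $\varrho=N(1-\cos\tau)$.

\begin{Lemma}\label{chart}
In both cases of Theorem \ref{normal} there are a bounded open neighbourhood
$U$ of $\overline B\times\{0\}$ in $\R^d$, a diffeomorphism $\Phi$ of an open
set $U_N\subset B\times\T$ onto $U\setminus(\partial B\times\{0\})$, and a
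positive function $\Omega$ on $U_N$, with the following properties. Functions
$u$ on $U_N$ are identified with $(\Omega u)\circ\Phi^{-1}$.
\begin{itemize}
\item[$(1)$] On $B\times\{0\}$, $\Phi$ is the identity and $\Omega=1$. The
last component of $\Phi$ has the sign of $\sin\tau$. Preimages of compact
subsets of $U$ are closed in $B\times\T$.
\item[$(2)$] The forms $q_N$ and $q_N^+$ are integrals of one non-negative
density, quadratic in $u$ and its first derivatives. On $U$ this density
satisfies (\ref{dens}), with $1+\rho_0$ and the symmetric matrix $1+\rho_1$
bounded above and below by positive constants.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Case $(i)$.} Here $q_N$ is the energy form of mass $m$ for the metric
$g_N$. Take $\Omega=1$ and
\[
\Phi(x,\tau)=(x-\varrho\nabla N,\ N\sin\tau).
\]
Put $c=1-\cos\tau$, $s=\sin\tau$ and $\theta=N\,d\tau$. The two components of
$d\Phi$ are
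\[
dx-\nabla N\,(c\,dN+s\,\theta)+O(\varrho),\qquad s\,dN+(1-c)\theta,
\]
where errors are measured with $g_N$. Since $\kappa=1$, we have
$|\nabla N|^2=1+O(N)$. Using $s^2=2c-c^2$, we find that the pull-back of the
Euclidean metric is
\[
dx^2-2\,dN(c\,dN+s\theta)+(c\,dN+s\theta)^2+(s\,dN+(1-c)\theta)^2+O(\varrho)
=g_N+O(\varrho).
\]

Let $M_N$ be the compact manifold obtained from $\overline B\times\T$ by
collapsing each circle over $\partial B$. Near the edge, label $x$ by $N$ and
by the point $y\in\partial B$ on the same gradient line of $N$. As coordinates
on $M_N$ use $y$ and $(z_1,z_2)=(N\cos\tau,N\sin\tau)$. Then
\[
\Phi=\big(y+z_1\nabla N(y)+r,\ z_2\big),
\]
where $r$ is $C^1$, with $r=O(N^2)$ and $dr=O(N)$. So $\Phi$ is a $C^1$ map on
$M_N$. It is injective on the compact set $\overline B\times\{0\}$ and has
invertible differential there. Hence it maps a neighbourhood of this set
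diffeomorphically onto an open set $U$, and $(1)$ holds.

After shrinking $U$, the estimate on the metric gives the two-sided bounds in
$(2)$ and $|\rho_0|+|\rho_1|\le C\varrho$. Near the edge,
$\overline B\times\{0\}$ is the set $\{z_2=0,\ z_1\ge0\}$. Therefore
$\delta\ge C^{-1}N|\tau|$ on $U$, for $|\tau|\le\pi$. The volume element of
$g_N$ is $N\,dx\,d\tau$, and so
\begin{equation}\label{int}
\int_U\varrho^2\delta^{-d}\le
C\int_BN^{3-d}\,dx\int_{-\pi}^{\pi}|\tau|^{4-d}\,d\tau .
\end{equation}
This is finite for $d\le3$.

\emph{Case $(ii)$.} Take $\Omega=1-\varrho$ and
$\Phi(x,\tau)=\Omega^{-1}(x,N\sin\tau)$. These are the toroidal coordinates
around the unit sphere, cf.\ \cite{CHM}. The map $\Phi$ is a diffeomorphism of
$B\times\T$, less the point $(0,\pi)$, onto $\R^4$, less the edge. In these
coordinates $g_N$ is $\Omega^2$ times the Euclidean metric.

The scalar curvature of $g_N$ is $-2\nabla^2N/N=6/N$, and $w/N=m^2+1/N$. So
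$q_N$ is the conformally coupled energy form of mass $m$. Conformal covariance
gives
\[
q_N(u)=\int_{\R^4}\big(|\nabla\tilde u|^2+m^2\Omega^2|\tilde u|^2\big),
\qquad\tilde u=(\Omega u)\circ\Phi^{-1}.
\]
The same identity holds on each half separately: the boundary term is
proportional to $\partial_\tau\Omega$, which vanishes for $\tau=0,\pi$. It is
first obtained for smooth functions vanishing near the edge and near
$(0,\pi)$. It extends by density, as these sets have zero capacity.

Thus we may take for $U$ any large ball, with $\rho_1=0$ and
$\rho_0=\Omega^2-1$. On $U$ the function $\Omega$ is Lipschitz and bounded
away from zero, and it equals $1$ on $\overline B\times\{0\}$. Hence
$|\rho_0|\le C\delta$, which gives (\ref{dens}) with $\gamma=2$.
\end{proof}

\begin{rem}
For $d=4$, the second integral in (\ref{int}) still converges, and the first
diverges logarithmically at the edge. Theorem \ref{main} shows that this
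divergence is not an artefact of the estimate.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AY1} H. Araki, S. Yamagami, \emph{On quasi-equivalence of quasifree
states of the canonical commutation relations}, Publ. RIMS {\bf 18} (1982),
703--758.

\bibitem{AY2} H. Araki, S. Yamagami, \emph{An inequality for Hilbert-Schmidt
norm}, Commun. Math. Phys. {\bf 81} (1981), 89--96.

\bibitem{BW} J. Bisognano, E. Wichmann, \emph{On the duality condition for a
Hermitian scalar field}, J. Math. Phys. {\bf 16} (1975), 985--1007.

\bibitem{BCM} H. Bostelmann, D. Cadamuro, C. Minz, \emph{On the mass
dependence of the modular operator for a double cone}, Ann. Henri Poincar\'e
{\bf 24} (2023), 3031--3054.

\bibitem{BGL} R. Brunetti, D. Guido, R. Longo, \emph{Modular localization and
Wigner particles}, Rev. Math. Phys. {\bf 14} (2002), 759--785.

\bibitem{CCCM} J. Caminiti, F. Capeccia, L. Ciambelli, R. C. Myers,
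\emph{Geometric modular flows in 2d CFT and beyond}, arXiv:2502.02633.

\bibitem{CHM} H. Casini, M. Huerta, R. C. Myers, \emph{Towards a derivation of
holographic entanglement entropy}, JHEP {\bf 05} (2011), 036.

\bibitem{CLL} R. Correa da Silva, G. Lechner, R. Longo, \emph{Standard
Subspaces and Modular Theory -- General Theory and Applications to QFT},
arXiv:2611.08668.

\bibitem{EO} J.-P. Eckmann, K. Osterwalder, \emph{An application of Tomita's
theory of modular Hilbert algebras: duality for free Bose fields}, J. Funct.
Anal. {\bf 13} (1973), 1--12.

\bibitem{F} K. Fredenhagen, \emph{On the modular structure of local algebras
of observables}, Commun. Math. Phys. {\bf 97} (1985), 79--89.

\bibitem{G1} C. G\'erard, \emph{Microlocal Analysis of Quantum Fields on
Curved Spacetimes}, European Mathematical Society, 2019.

\bibitem{G2} C. G\'erard, \emph{The Hartle-Hawking-Israel state on spacetimes
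with stationary bifurcate Killing horizons}, Rev. Math. Phys. {\bf 33} (2021),
2150028.

\bibitem{He} A. D. Helfer, \emph{The stress-energy operator}, Class. Quantum
Grav. {\bf 13} (1996), L129--L134.

\bibitem{HL} P. D. Hislop, R. Longo, \emph{Modular structure of the local
algebras associated with the free massless scalar field theory}, Commun. Math.
Phys. {\bf 84} (1982), 71--85.

\bibitem{JSS} K. Jensen, J. Sorce, A. J. Speranza, \emph{Generalized entropy
for general subregions in quantum gravity}, JHEP {\bf 12} (2023), 020.

\bibitem{K} B. S. Kay, \emph{Purification of KMS states}, Helv. Phys. Acta
{\bf 58} (1985), 1030--1040.

\bibitem{KW} B. S. Kay, R. M. Wald, \emph{Theorems on the uniqueness and
thermal properties of stationary, nonsingular, quasifree states on spacetimes
with a bifurcate Killing horizon}, Phys. Rep. {\bf 207} (1991), 49--136.

\bibitem{Lu} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz
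operators}, J. Funct. Anal. {\bf 73} (1987), 345--368.

\bibitem{SV} H. Sahlmann, R. Verch, \emph{Microlocal spectrum condition and
Hadamard form for vector-valued quantum fields in curved spacetime}, Rev.
Math. Phys. {\bf 13} (2001), 1203--1246.

\bibitem{Sa} K. Sanders, \emph{On the construction of Hartle-Hawking-Israel
states across a static bifurcate Killing horizon}, Lett. Math. Phys.
{\bf 105} (2015), 575--640.

\bibitem{So} J. Sorce, \emph{Analyticity and the Unruh effect: a study of
local modular flow}, JHEP {\bf 09} (2024), 040.

\bibitem{TV} C. G. Torre, M. Varadarajan, \emph{Functional evolution of free
quantum fields}, Class. Quantum Grav. {\bf 16} (1999), 2651--2668.

\bibitem{V} R. Verch, \emph{Continuity of symplectically adjoint maps and the
algebraic structure of Hadamard vacuum representations for quantum fields on
curved spacetime}, Rev. Math. Phys. {\bf 9} (1997), 635--674.

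\end{thebibliography}
\end{document}
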